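# Closing critical pairs in either direction: confluence without left-linearity or termination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schöpf and Middeldorp proved that left-linear, almost parallel closed, logically constrained rewrite systems are confluent. Their theorem and its successors need left-linearity, and they prescribe the direction of the steps that close a critical pair. We show that a critical pair may instead be closed by a multistep that uses rules forwards and backwards, and that left-linearity may be dropped, provided no term rewrites to a term properly containing itself. Such self-embeddings may even occur if a grading of the rules gives them nonzero weight. We obtain a decidable criterion that assumes neither linearity nor termination, and a strict extension of the almost development closed theorem. We also answer all three of Lévy's questions in RTA Open Problem 13 positively for large classes of systems.

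## 1. Background and results

Term rewrite systems (TRSs) may be infinite and many-sorted. In a rule $\ell\to r$, the term $\ell$ is not a variable and $\mathrm{Var}(r)\subseteq \mathrm{Var}(\ell)$. A critical pair $(t,s)$ comes from a peak
$$t=\ell\sigma[r'\sigma]_p\leftarrow \ell\sigma\to r\sigma=s .$$
It is an *overlay* if $p$ is the root, and *inner* otherwise. We write $\Rightarrow$ for the multistep (development) relation, which contains parallel rewriting. LCTRS stands for logically constrained TRS.

### Known results

**Left-linear systems.** Huet [6] proved confluence when $t$ rewrites to $s$ in one parallel step for every critical pair. Toyama [21] relaxed the condition on overlays. Van Oostrom [23] extended both results to *almost development closed* systems, where $t\Rightarrow s$ for inner pairs and $t\Rightarrow\cdot\;{}^*\!\!\leftarrow s$ for overlays.

Further criteria use parallel critical pairs [3, 20], simultaneous critical pairs [10], or a subsystem that closes the critical pairs [5, 11, 19].

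**Constrained systems.** Schöpf and Middeldorp [16] lifted the theorems of Huet and Toyama to LCTRSs. With Mitterwallner [18], they then lifted van Oostrom's theorem and Toyama's parallel critical pair theorem. These criteria, implemented in [17], all require left-linearity. The alternative there is to prove termination.

**Direction.** In 1991 Lévy asked whether a left-linear TRS is confluent if every critical pair satisfies a given one of the following conditions [2]:

1. $s$ rewrites to $t$ in one parallel step;
2. $s\to^= t$;
3. $s\to^= t$ or $t\to^= s$.

Partial answers are due to Oyamaguchi and Ohta [12], who restrict the positions of the closing steps, and to Oyamaguchi and Hirokawa [11].

**Without left-linearity or termination.** Sakai and Ogawa [14] proved that shallow non-collapsing TRSs with only trivial critical pairs are confluent. Other criteria restrict overlaps modulo the equational theory [4, 15], or use extended critical pairs together with relative termination [7] or layering [8]. The recent theorem of [15] concerns weakly shallow systems and permits no critical pairs.

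### New results

**Definition.** The *two-way multistep* relation $\Leftrightarrow$ of a TRS $R$ is the least relation satisfying:

- **(M1)** $x\Leftrightarrow x$ for every variable $x$.
- **(M2)** $f(a_1,\dots,a_n)\Leftrightarrow f(b_1,\dots,b_n)$ if $a_i\Leftrightarrow b_i$ for all $i$.
- **(M3)** $\ell\sigma\Leftrightarrow r\tau$ and $r\tau\Leftrightarrow\ell\sigma$ if $\ell\to r\in R$ and $x\sigma\Leftrightarrow x\tau$ for all $x\in\mathrm{Var}(r)$.

The TRS $R$ is *two-way closed* if $t\Leftrightarrow s$ for every critical pair $(t,s)$.

The relation $\Leftrightarrow$ is reflexive, symmetric, and closed under contexts and substitutions. It contains $\Rightarrow$ and its inverse, and it also allows the two directions to be mixed, in parallel or nested. So two-way closedness includes parallel closedness, development closedness, and all three conditions of Lévy.

**Definition.** A term $t$ is a *pump* if $t\to^+C[t]$ for a nonempty context $C$.

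A *grading* of $R$ assigns an integer $w(f,i)$ to each argument place $i$ of each symbol $f$, subject to one condition. Define the weight of a position as the sum of $w$ along the path from the root. Then, in each rule, all occurrences of the same variable must have the same weight, on both sides of the rule.

A pump is *neutral* if $C$ can be chosen with its hole at weight $0$. A grading is *positive* if all $w(f,i)>0$.

A pump must reproduce $t$ itself, not just an instance of $t$. Cycles $t\to^+t$ do not count. The zero function is always a grading, and every pump is neutral for it. No pump is neutral for a positive grading.

**Theorem A.** *A two-way closed TRS is confluent if any one of the following holds.*

- *(i) It has no neutral pump, for some grading.*
- *(ii) Every term has an innermost reduction to a normal form.*
- *(iii) It is left-linear and right-linear.*

Part (i) is the main result. Parts (i) and (ii) assume no linearity. Part (i) covers every system without pumps, and in particular every system in which each term has finitely many reducts. It also gives a syntactic criterion.

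**Corollary B.** *A two-way closed TRS with a positive grading is confluent. For finite TRSs these hypotheses are decidable.*

Indeed, $\Leftrightarrow$ is decided by recursion on pairs of subterms. A positive grading is a positive solution of a finite homogeneous system of linear equations.

In a shallow non-collapsing TRS all variables occur at depth one, so $w\equiv1$ is a grading. Thus Corollary B extends the theorem of [14] both to nontrivial critical pairs and to deep rules.

Theorem A does not by itself contain van Oostrom's theorem. A standard commutation argument combines the two.

**Theorem C.** *Let $R$ be left-linear and partitioned into subsystems $L$ and $D$. Suppose that:*

1. *$L$, as a TRS on its own, satisfies the hypotheses of Theorem A;*
2. *$D$ is almost development closed;*
3. *every inner critical pair $(t,s)$ between an $L$-rule and a $D$-rule satisfies $t\Rightarrow s$ in the subsystem containing the outer rule;*
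4. *every overlay $t\leftarrow_L\cdot\to_D s$ satisfies $t\Rightarrow_D v$ and $s\to_L^*v$ for some $v$.*

*Then $R$ is confluent.*

The case $L=\emptyset$ is van Oostrom's theorem. For LCTRSs that case gives the almost parallel closed theorem of [16] and the almost development closed theorem of [18]. Section 5 transfers our results to LCTRSs, and Section 6 shows that the extension is strict.

We do not settle Lévy's questions in full. The problem statement [2] observes that a counterexample must be non-terminating. By Theorem A it must have a neutral pump for every grading, and also a term with no innermost reduction to a normal form.

## 2. Tables and a descent lemma

In Sections 2 and 3, $R$ is two-way closed. We use this only through the following property.

> **(★)** If $\ell\to r\in R$ and $\ell\theta\to a$ by a step at a non-variable position of $\ell$, then $a\Leftrightarrow r\theta$.

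To see this, note that either $(a,r\theta)$ is an instance of a critical pair, or both steps apply the same rule at the root and $a=r\theta$.

Given finitely many steps, we will construct a convergent set of $R$-steps that joins the two ends of each. This plan follows the reduction graphs of Sakai and Ogawa [14]. Our construction is a form of ground completion in which $R$, rather than an ordering, dictates the orientation of each rule.

A *table* is a finite set $G$ of root steps $u\to s$ of $R$, called *entries*, that satisfies (T1) and (T2) below. The term $u$ is the *key* of the entry. Entries are applied in contexts, $C[u]\to_G C[s]$, but are never instantiated. Thus variables behave as constants.

- **(T1)** Each key has exactly one entry, and no key is a proper subterm of a key.
- **(T2)** Every key has a $G$-normal form.

**Lemma 1.** *Let $G$ be a table. Every term $t$ has a unique $G$-normal form $t{\downarrow}$, and all $G$-reductions from $t$ to $t{\downarrow}$ have the same length $c(t)$. A $G$-step lowers $c$ by one. If $t'$ is a subterm of $t$, then $c(t')\le c(t)$.*

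*Proof.* Normal forms exist by induction on $t$: once its arguments are normalised, a term is either normal or a key.

The rest is Newman's argument [9]. By (T1), two different steps from one term are at parallel positions, so their results are joined by one step each. Induction on $n$ then gives the following. If $t$ reduces in $n$ steps to a normal form $v$, and $t\to_G t_1$, then $t_1$ reduces to $v$ in $n-1$ steps.

This proves all claims but the last. The last holds because a reduction of a subterm is also a reduction of the whole term. ∎

**Lemma 2 (descent).** *Let $G$ be a table, and let $S$ be a set of terms closed under subterms and $G$-steps. Suppose $a,b\in S$, $a\Leftrightarrow b$ and $a{\downarrow}\ne b{\downarrow}$. Then there is a root step $u\to s$ of $R$ such that $u,s\in S$, the term $u$ is $G$-normal, and $u\neq s{\downarrow}$.*

*Proof.* Call a pair *bad* if it satisfies the hypotheses on $(a,b)$. Choose a bad pair for which
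$$(c(a)+c(b),\ |a|+|b|)$$
is lexicographically least, where $|\cdot|$ denotes size.

Consider the last clause in a derivation of $a\Leftrightarrow b$. It is not (M1). It is not (M2), since then some pair of arguments would be bad and smaller. By symmetry we may therefore assume $a=\ell\sigma$ and $b=r\tau$ as in (M3).

For $x\in\mathrm{Var}(r)$, the term $x\sigma$ is a proper subterm of $a$, and $x\tau$ is a subterm of $b$. By minimality, $(x\sigma){\downarrow}=(x\tau){\downarrow}$. Put $x\theta=(x\sigma){\downarrow}$ for all $x\in\mathrm{Var}(\ell)$. Then
$$a\to_G^*\ell\theta\qquad\text{and}\qquad b\to_G^*r\theta .$$
We rewrite every occurrence of every variable here, so linearity is not needed.

Suppose $\ell\theta\to_G a'$. All $x\theta$ are $G$-normal, so this step is at a non-variable position of $\ell$. By (★), the pair $(a',r\theta)$ is bad. But $c(a')+c(r\theta)<c(a)+c(b)$, a contradiction.

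Hence $\ell\theta$ is $G$-normal, and we take $u=\ell\theta$ and $s=r\theta$. ∎

## 3. Proof of Theorem A(i)

We would like to add the step supplied by Lemma 2 to the table and repeat. However, a new key can invalidate old entries, and restoring those can produce further keys. To prove termination, we confine all keys to one finite set.

**Proposition 3.** *Let $U$ be a set of terms that is closed under subterms and $R$-steps and contains no pump. Let $E_0$ be a finite set of $R$-steps between terms of $U$. Then there is a table for which $a{\downarrow}=b{\downarrow}$ for every step $a\to b$ in $E_0$.*

*Proof.* For $v,u\in U$, write $v\succ u$ if $v\to^*C[u]$ for a nonempty context $C$. This relation is transitive. It is irreflexive because $U$ contains no pump.

We use the following observation several times.

> **(O)** If a $G$-reduction from $t$ uses an entry with key $v$, then $t\to^*C[v]$ for some possibly empty context $C$.

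**Covers.** For a set $E$ of steps, let $\sim_E$ be the least congruence containing $E$, with variables treated as constants. Write $a\approx_E b$ if $a$ and $b$ have the same root symbol and their corresponding arguments are $\sim_E$-related. This is an equivalence relation.

A set $N$ of terms *$E$-covers* a step if every subterm of either side of the step is $\approx_E$-related to a member of $N$.

For a table $G$ and a term $t=f(t_1,\dots,t_n)$, put
$$\hat t=f(t_1{\downarrow},\dots,t_n{\downarrow}).$$
By Lemma 1, $t\approx_G\hat t$, and $a\approx_G b$ holds exactly when $\hat a=\hat b$.

**States.** Let $N_0$ be the set of all subterms occurring in $E_0$. Let $k=|N_0|$, and let $\Sigma_0$ be the finite set of symbols and variables occurring in $E_0$.

A *state* is a triple $(G,\Lambda,N)$. Here $G$ is a table, $\Lambda=(e_1,\dots,e_m)$ is a list of $R$-steps, all terms in $G$ and $\Lambda$ lie in $U$, and $N$ is a set of terms. We require:

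- **(I1)** $|N|\le k$, and the root symbols of members of $N$ lie in $\Sigma_0$.
- **(I2)** $N$ $G$-covers every entry of $G$.
- **(I3)** For each $i$, $N$ $(G\cup\{e_1,\dots,e_{i-1}\})$-covers $e_i$.
- **(I4)** The two sides of each step in $E_0$ are $\sim_{G\cup\Lambda}$-related.

The initial state consists of the empty table, a list of the steps in $E_0$, and $N_0$. In a state with empty list, (I4) and Lemma 1 show that $G$ is the required table.

**There are only finitely many possible keys.** Let $v$ be a key in some state and $t$ a subterm of $v$. By (T1), the arguments of $t$ are $G$-normal. By (I2), $t=\hat t=\hat n$ for some $n\in N$.

So $v$ has at most $k$ distinct subterms, and all its symbols lie in $\Sigma_0$. The set $K$ of terms in $U$ with these two properties is finite and does not depend on the state.

Enumerate $K=\{v_1,\dots,v_M\}$ so that $v_i\succ v_j$ implies $i<j$. Define the *score* of a state as the sum of $2^i$ over all $i$ for which $v_i$ is a key. Scores are less than $2^{M+1}$.

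It suffices to show that from a state with nonempty list we can either shorten the list and keep the score, or increase the score. Let $e_1$ be $a\to b$.

**Case 1: $a{\downarrow}=b{\downarrow}$.** Delete $e_1$. Since $a\sim_G b$, none of the congruences in the remaining conditions changes. We obtain a state with the same score and a shorter list.

**Case 2: $a{\downarrow}\neq b{\downarrow}$.** Let $S$ be the set of terms in $U$ all of whose subterms are $\approx_G$-related to members of $N$. By (I3), $a,b\in S$. Clearly $S$ is closed under subterms.

The set $S$ is also closed under a $G$-step $C[v]\to_G C[v']$, because each subterm of $C[v']$ is of one of three kinds:

- a subterm of $v'$, which is handled by (I2);
- an unchanged subterm of $C[v]$;
- a subterm strictly above the hole, which is $\approx_G$-related to the corresponding subterm of $C[v]$.

Since $a\to b$ implies $a\Leftrightarrow b$, Lemma 2 gives a root step $u\to s$ with $u,s\in S$, $u$ $G$-normal, and $u\ne s{\downarrow}$.

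Let $H$ be the set of entries of $G$ whose key $v$ satisfies $v\succ u$. Put
$$G_0=G\setminus H,\qquad G'=G_0\cup\{u\to s\},\qquad N'=\{\hat n: n\in N\}.$$
Let $\Lambda'$ consist of the entries of $H$, listed so that $\succ$-smaller keys come earlier, followed by all of $\Lambda$. Below, $\downarrow$ and hats always refer to the old table $G$. We check that $(G',\Lambda',N')$ is a state.

*Condition (T1).* The term $u$ is $G$-normal, so it contains no old key. Any old key $v$ that properly contains $u$ satisfies $v\succ u$ and has been removed.

*Condition (T2).* Let $t$ be either $s$ or a key of $G_0$. Then $t\not\succ u$. For $t=s$, this holds because $s\succ u$ would give $u\succ u$.

By (O), the $G$-normalisation of $t$ therefore uses no entry of $H$. Also, $t{\downarrow}$ does not properly contain $u$. Hence $t\to_{G_0}^*t{\downarrow}$, and $t{\downarrow}$ is either $u$ or $G'$-normal.

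For $t=s$ it is not $u$. So $s$ has a $G'$-normal form. Hence so does $u$, and hence so does every key of $G_0$.

*Conditions (I1) and (I4).* Passing from $n$ to $\hat n$ preserves the root symbol, and $G'\cup\Lambda'\supseteq G\cup\Lambda$.

*Condition (I3) for the old steps $e_i$.* Every entry of $G$ either belongs to $G'$ or precedes $e_i$ in $\Lambda'$. Moreover $n\approx_G\hat n$ for all $n\in N$. So the old condition implies the new one.

*Condition (I2), and (I3) for the entries of $H$.* Let $v\to v'$ belong to $G\cup\{u\to s\}$, and let $t$ be a subterm of $v$ or $v'$. By the old (I2), or because $u,s\in S$, we have $\hat t\in N'$.

Consider an entry used in normalising the arguments of $t$, and let $z$ be its key. The term $v$ reduces in at most one step to a term containing $t$, and the normalisation takes place below the root of $t$. So (O) gives $v\succ z$. There are two possibilities.

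- If $v\to v'$ belongs to $G'$, then $v\not\succ u$, so $z\not\succ u$. The entry used therefore belongs to $G_0$.
- If $v\to v'$ belongs to $H$, then the entry used either belongs to $G_0$ or precedes $v\to v'$ in $\Lambda'$.

In both cases, $t$ is related to $\hat t\in N'$ by the relation $\approx$ that (I2) or (I3) requires.

Thus $(G',\Lambda',N')$ is a state. In particular $u=v_j$ for some $j$. We added the key $v_j$ and removed only keys $v_i$ with $i<j$. Since $2^j>\sum_{i<j}2^i$, the score has increased. ∎

**Corollary 4.** *If no subterm of a reduct of $t$ is a pump, then any two reducts of $t$ are joinable.*

*Proof.* Let $U$ be the set of subterms of reducts of $t$. Let $E_0$ consist of the steps of two reductions $t\to^*a$ and $t\to^*b$. Proposition 3 gives a table $G$ with $a{\downarrow}=b{\downarrow}$. Every $G$-step is an $R$-step. ∎

**Adding the grading.** Fix a grading $w$. We label every symbol by the weight of its position.

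For each sort $\iota$ and each $n\in\mathbb Z$, introduce a sort $(\iota,n)$. For $f:\iota_1\times\dots\times\iota_m\to\iota$, introduce symbols
$$f_n:(\iota_1,n+w(f,1))\times\dots\times(\iota_m,n+w(f,m))\to(\iota,n).$$
For each variable $x$ of sort $\iota$, introduce variables $x_n$ of sort $(\iota,n)$. Labelling from the root downwards gives a bijection $t\mapsto t^{(n)}$ from the terms of sort $\iota$ to the terms of sort $(\iota,n)$. Put
$$R^w=\{\ell^{(n)}\to r^{(n)}:\ \ell\to r\in R,\ n\in\mathbb Z\}.$$

Since $w$ is a grading, all occurrences of a variable in a rule receive the same label. So $R^w$ is a TRS, and the instances of $\ell^{(n)}\to r^{(n)}$ are exactly the pairs $(\ell\sigma)^{(n)}\to(r\sigma)^{(n)}$. Consequently $a\to b$ at position $p$ if and only if $a^{(n)}\to b^{(n)}$ at position $p$.

Induction on (M1)–(M3) shows that $a\Leftrightarrow b$ implies $a^{(n)}\Leftrightarrow b^{(n)}$ for all $n$. Hence $R^w$ satisfies (★).

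A pump $t^{(n)}\to^+C[t^{(n)}]$ of $R^w$ has the same label $n$ at the root and at the hole. Erasing labels therefore gives a neutral pump of $R$.

So if $R$ has no neutral pump, then $R^w$ has no pump and is confluent by Corollary 4. By the bijection, $R$ is confluent. This proves Theorem A(i). ∎

## 4. The remaining proofs

### Proof of Theorem A(ii)

In an innermost reduction, no step occurs above a subterm until that subterm is normal. So an innermost reduction to normal form can be rearranged to begin by normalising any chosen subterms at parallel positions. Its length and result do not change.

We claim the following. *If $a\Leftrightarrow b$, and $a$ and $b$ have innermost reductions of lengths $m$ and $n$ to normal forms $a'$ and $b'$, then $a'=b'$.* We use induction on $(m+n,|a|+|b|)$. Case (M1) is trivial.

*Case (M2).* Normalise the arguments first. By induction, corresponding arguments reach the same normal form. So both reductions pass through one term $v$ with normal arguments. If $v$ is normal, we are done. Otherwise they continue with root steps $v\to a_1$ and $v\to b_1$. By (★), $a_1\Leftrightarrow b_1$, and induction applies.

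*Case (M3).* Say $a=\ell\sigma$ and $b=r\tau$. Normalise the subterms at the variable positions of $\ell$ and $r$ first. Induction applies to two different occurrences of $x\sigma$ in $a$, since $x\sigma\Leftrightarrow x\sigma$. It also applies to an occurrence of $x\sigma$ in $a$ paired with an occurrence of $x\tau$ in $b$.

Thus all occurrences belonging to $x$ reach one normal form $x\theta$, and the two reductions pass through $\ell\theta$ and $r\theta$. As $\ell\theta$ is reducible, the first reduction continues with a step $\ell\theta\to a_1$. This step is at a non-variable position of $\ell$. By (★), $a_1\Leftrightarrow r\theta$, and induction applies. This proves the claim.

Now choose an innermost normal form for each term. By the claim, the two sides of any step have the same chosen normal form. Hence convertible terms are joinable. ∎

### Proof of Theorem A(iii)

We use a weight-decreasing argument in the style of Toyama and Oyamaguchi [22]. Let $\|t\|$ count the occurrences of function symbols in $t$. A step using $\ell\to r$, in either direction, has *cost* $\|\ell\|+\|r\|\geq1$. The cost of a conversion is the sum of the costs of its steps.

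First, if $a\Leftrightarrow b$, then $a$ and $b$ are connected by a conversion of cost at most $\|a\|+\|b\|$. This follows by induction on the derivation. In case (M3), convert the unique occurrence of $x\sigma$ in $\ell\sigma$ to $x\tau$ for each $x\in\mathrm{Var}(r)$, and then apply the rule. The cost is at most
$$\|\ell\|+\|r\|+\sum_{x\in\mathrm{Var}(r)}(\|x\sigma\|+\|x\tau\|)\le\|\ell\sigma\|+\|r\tau\|.$$

Next, let $t\leftarrow u\to s$ be a critical peak with outer rule $\ell\to r$ and inner rule $\ell'\to r'$. The left-hand sides are linear and have no common variable, so $u$ is their superposition. They share at least one function symbol occurrence, so $\|u\|\le\|\ell\|+\|\ell'\|-1$. Right-linearity gives
$$\|s\|\le\|u\|-\|\ell\|+\|r\|,\qquad \|t\|\le\|u\|-\|\ell'\|+\|r'\|.$$
Therefore $\|s\|+\|t\|\le\|\ell\|+\|r\|+\|\ell'\|+\|r'\|-2$. Since $t\Leftrightarrow s$, the peak can be replaced by a strictly cheaper conversion. The same holds for its instances in any context.

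Finally, take a conversion of least cost between two given terms. Among those, minimise the number of pairs consisting of a backward step and a later forward step. Suppose this conversion contains a peak.

The peak is not an instance of a critical peak, and its two steps are not identical, since in either case the cost could be lowered. So its steps are parallel, or one lies within a variable of the other's rule. By linearity they can be interchanged, possibly erasing the inner one. This lowers the cost, or keeps the cost and lowers the number of pairs. Both are impossible, so the conversion is a valley. ∎

**Remark.** Oyamaguchi and Hirokawa [11] show that a left-linear TRS is confluent if its critical pairs are joinable in a confluent subsystem whose duplicating rules terminate relative to the whole system. Apply this to the subsystem of all right-linear rules. Then in (iii) it suffices that $R$ is left-linear and that the closing two-way multisteps use only right-linear rules.

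### Proof of Theorem C

We use the commutation form of van Oostrom's theorem [1]; the parallel-step form is due to Toyama [21]. It implies that two left-linear TRSs $L$ and $D$ commute whenever their mutual critical pairs satisfy conditions 3 and 4 of Theorem C.

The system $L$ is confluent by Theorem A, and $D$ is confluent by [23]. The union of two commuting confluent relations is confluent, by the Hindley–Rosen lemma [13]. ∎

## 5. Logically constrained systems

We use the definitions of [16, 18]. For an LCTRS $\mathcal R$, let $\overline{\mathcal R}$ be the TRS obtained from its rules and calculation rules by replacing logical variables with values, in all ways that satisfy the constraint. Two facts are proved in [18, Section 4]:

- $\mathcal R$ and $\overline{\mathcal R}$ have the same rewrite relation.
- Every critical pair of $\overline{\mathcal R}$ has the form $(t\gamma,s\gamma)$, where $t\approx s\ [\varphi]$ is a constrained critical pair of $\mathcal R$ and $\gamma$ respects $\varphi$.

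Call $\mathcal R$ *two-way closed* if $t\gamma\Leftrightarrow s\gamma$ in $\overline{\mathcal R}$ for every constrained critical pair $t\approx s\ [\varphi]$ and every assignment $\gamma$ of values to $\mathrm{Var}(\varphi)$ that satisfies $\varphi$. In the definitions of grading and linearity for $\mathcal R$, ignore the logical variables.

**Corollary D.** *A two-way closed LCTRS satisfying (i), (ii) or (iii) of Theorem A is confluent. So is every LCTRS $\mathcal R$ for which $\overline{\mathcal R}$ satisfies the hypotheses of Theorem C.*

*Proof.* A substitution respecting $\varphi$ is an assignment of values to $\mathrm{Var}(\varphi)$ followed by a further substitution. Since $\Leftrightarrow$ is closed under substitutions, the second fact shows that $\overline{\mathcal R}$ is two-way closed whenever $\mathcal R$ is.

Conditions (i)–(iii) pass to $\overline{\mathcal R}$, because its rules contain only the non-logical variables and its steps are those of $\mathcal R$. Now apply Theorem A or Theorem C, and the first fact. ∎

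An almost parallel closed LCTRS is almost development closed, and then so is $\overline{\mathcal R}$ [18]. So Corollary D contains the almost parallel closed theorem of [16] and the almost development closed theorem of [18].

## 6. Examples and sharpness

### Example 1: neither left-linear nor terminating

Consider this LCTRS over the integers, with additional sorts for streams and answers:
$$\begin{aligned}
\mathsf{from}(n)&\to n:\mathsf{from}(m)&&[m=n+1]\\
\mathsf{eq}(x,x)&\to\mathsf{yes}\\
\mathsf{eq}(n:x,\ m:y)&\to\mathsf{eq}(x,y)&&[n=m]\\
\mathsf{eq}(n:x,\ m:y)&\to\mathsf{no}&&[n\ne m]
\end{aligned}$$
No confluence criterion of [16, 18] applies. Up to symmetry, the only nontrivial critical pair is $(\mathsf{yes},\mathsf{eq}(x,x))$, and the second rule closes it.

There are no pumps. Terms of theory sorts shrink under reduction, and answers never occur as proper subterms. A stream pump would have to gain stream cells, so it would end in $\mathsf{from}(b)$ with $b$ evaluating to some integer $i$. After gaining cells it would end in $\mathsf{from}(j)$ for a value $j>i$, so it could not contain the original term.

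The system is therefore confluent by Corollary D.

### Example 2: strictness for left-linear systems

Abbreviate $B(x)=\mathsf b(x,x,\mathsf a(\mathsf c))$ and take the rules
$$\begin{aligned}
\mathsf e&\to\mathsf c,&\qquad \mathsf d(x,y,z)&\to\mathsf f(B(x),\mathsf a(y),z),\\
\mathsf a(x)&\to B(x),& \mathsf d(x,y,z)&\to\mathsf f(\mathsf a(x),B(y),z),\\
\mathsf f(\mathsf a(x),\mathsf a(y),\mathsf c)&\to\mathsf d(x,y,\mathsf e).
\end{aligned}$$
The two inner critical pairs have $s=\mathsf d(x,y,\mathsf e)$, with $t=\mathsf f(B(x),\mathsf a(y),\mathsf c)$ or $t=\mathsf f(\mathsf a(x),B(y),\mathsf c)$. In both cases $s\Rightarrow t$. The overlay of the two $\mathsf d$-rules is closed by one forward and one backward step in parallel.

Set $w(\mathsf d,1)=w(\mathsf d,2)=2$ and all other weights to $1$. This is a positive grading. So the system is confluent by Corollary B, although $\mathsf a(\mathsf c)$ is a pump.

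The system is not almost development closed, since $t\not\to^*s$. Now consider the parallel critical peak from $\mathsf f(\mathsf a(x),\mathsf a(y),\mathsf c)$ to $X=\mathsf f(B(x),B(y),\mathsf c)$ and to $s$. The criteria of Gramlich [3], Toyama [20] and Okui [10] each require at least a term $v$ with $X\to^*v$ and $s\Rightarrow v$. Every reduct of $X$ has the form $\mathsf f(\mathsf b(\dots),\mathsf b(\dots),\mathsf c)$, and no multistep reduct of $s$ does. So all three criteria fail.

Any subsystem that joins the overlay contains the rule $\mathsf a(x)\to B(x)$, which is duplicating and non-terminating. So the criterion of [11] quoted in Section 4 fails too, and there is no terminating closing subsystem as in [5].

### Example 3: a side condition is necessary

Huet's system [6]
$$\mathsf f(x,x)\to\mathsf a,\qquad \mathsf f(x,\mathsf g(x))\to\mathsf b,\qquad \mathsf c\to\mathsf g(\mathsf c)$$
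has no critical pairs, yet $\mathsf f(\mathsf c,\mathsf c)$ has the two normal forms $\mathsf a$ and $\mathsf b$. The first two rules force $w(\mathsf g,1)=0$. So the pump $\mathsf c$ is neutral for every grading.

### Example 4: valleys cannot be allowed in Theorem A(i)

Replace the last rule of Example 3 by
$$\mathsf c(x)\to\mathsf c(\mathsf h(x)),\qquad \mathsf c(x)\to\mathsf g(\mathsf c(\mathsf h(x))).$$
The only critical pairs are the overlays of these two rules. Their two sides reach $\mathsf g(\mathsf c(\mathsf h(\mathsf h(x))))$ in one step each. Still, $\mathsf f(\mathsf c(x),\mathsf c(x))$ reduces to both $\mathsf a$ and $\mathsf b$.

This system has no pump. Suppose $t$ is a pump of least size. If its root is $\mathsf f$, $\mathsf g$ or $\mathsf h$, then the pumping reduction has no root step, and some argument of $t$ is a smaller pump.

So $t=\mathsf c(t')$. Its reducts have the form $\mathsf g^i(\mathsf c(\mathsf h^j(t'')))$ with $j\ge i$ and $t'\to^*t''$. An occurrence of $t$ inside $t''$ would make $t'$ a smaller pump. Otherwise $i\geq1$ and $t'=\mathsf h^j(t'')$ with $j\ge1$. This is impossible, because reduction preserves the number of leading $\mathsf h$ symbols.

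Thus Theorem A(i) becomes false if overlays may be closed by a valley $t\to\cdot\leftarrow s$. In particular, Toyama's relaxation for overlays cannot be added to it.
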